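# Controlled Volatility and the Neumann Problem for Fully Nonlinear Backward SPDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the optimal control of an obliquely reflected diffusion in a smooth bounded domain of $\mathbb R^d$. The drift and both diffusion coefficients are controlled and random, so the Bellman equation is a fully nonlinear backward stochastic partial differential equation (BSPDE) with a Neumann-type boundary condition. We assume super-parabolicity and that the data are bounded and Lipschitz in the state. We prove that the value function is a strong solution, that the positive part of its Hessian belongs to every $L^p$, and that the solution is unique in this class. The data need no semiconcavity and no regularity in time or in the Wiener path. The main tool is a $W^{2,\varepsilon}$ estimate for BSPDEs.

## 1. Introduction

Fix $T\in(0,\infty)$ and a complete probability space carrying independent Brownian motions $W$ and $B$, of dimensions $m$ and $d$. Write $\{\mathscr F_t\}$ and $\{\bar{\mathscr F}_t\}$ for the augmented filtrations of $W$ and of $(W,B)$, and $\mathscr P$ for the predictable $\sigma$-algebra of the first. Let $\mathcal O\subset\mathbb R^d$ be a bounded smooth domain with inward normal $\nu$, and let $\gamma$ be a smooth vector field with $\gamma\cdot\nu>0$ on $\partial\mathcal O$.

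The problem is to minimize
$$J_t(x;\theta)=\mathbb E\Big[\int_t^Tf_s(X_s,\theta_s)\,ds+G(X_T)\,\Big|\,\bar{\mathscr F}_t\Big]\tag{1.1}$$
subject to
$$\begin{cases}dX_s=\beta_s(X_s,\theta_s)\,ds+\sigma_s(X_s,\theta_s)\,dW_s+\bar\sigma_s(X_s,\theta_s)\,dB_s+\gamma(X_s)\,dL_s,\\ X_t=x,\qquad X_s\in\bar{\mathcal O}.\end{cases}\tag{1.2}$$
Here $L$ is continuous and nondecreasing, and increases only when $X\in\partial\mathcal O$. Controls are $\bar{\mathscr F}$-predictable processes with values in a compact metric space $\Theta$. We assume:

$(\mathcal A0)$ The functions $\beta,\sigma,\bar\sigma,f$ are $\mathscr P\otimes\mathcal B(\mathbb R^d\times\Theta)$-measurable and continuous in $\theta$, and $G$ is $\mathscr F_T\otimes\mathcal B(\mathbb R^d)$-measurable.

$(\mathcal A1)$ (*Super-parabolicity.*) The matrix $\bar\sigma$ is symmetric, and $\bar\sigma\ge\kappa I$ for a constant $\kappa>0$.

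Put $V_t(x)=\operatorname{ess\,inf}_\theta J_t(x;\theta)$. Dynamic programming leads formally to the stochastic Hamilton–Jacobi–Bellman (HJB) equation
$$\begin{cases}-du_t=\mathbb H_t(u,\psi)\,dt-\psi_t\,dW_t&\text{in }\mathcal O,\\ \gamma\cdot Du_t=0&\text{on }\partial\mathcal O,\\ u_T=G,\end{cases}\tag{1.3}$$
where $\mathbb H=\min_{\theta\in\Theta}H^\theta$ and
$$H^\theta(u,\psi)=\tfrac12\operatorname{tr}\big[(\sigma\sigma'+\bar\sigma\bar\sigma')D^2u\big]+\sum_{i,k}\sigma^{ik}D_i\psi^k+\beta\cdot Du+f .$$
Symmetry of $\bar\sigma$ is only a normalization, since (1.3) involves $\bar\sigma\bar\sigma'$ alone.

Bayraktar and Qiu [2] introduced this Neumann problem. They solved it when $d=1$ and only the drift is controlled, and their verification theorem requires $\sigma$ to vanish at the endpoints. They differentiate the equation to obtain a Dirichlet problem, and observe that this does not extend to $d>1$. Controlling the diffusion brings a more serious difficulty: the equation becomes fully nonlinear in both $D^2u$ and $D\psi$. Since the data are merely measurable in $\omega$, the constants in the deterministic regularity theory are not under control.

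We prove that (1.3) nevertheless has a strong solution, in every dimension, when the data are Lipschitz in $x$. The proof has three stages.

1. A stochastic $W^{2,\varepsilon}$ estimate gives a smoothing property for equations with frozen coefficients. As a consequence, $V$ is semiconcave at scale $r$ with constant $r^{-\eta}$, for every $\eta>0$, up to the boundary.
2. A second use of the estimate shows that $D^2V\le Cr^{-\eta}$ outside a set of measure $Cr^{\varepsilon_1}$, where $\varepsilon_1>0$ does not depend on $\eta$. Hence $(D^2V)^+\in L^p$ for every finite $p$.
3. Concavity of $\mathbb H$ turns this one-sided bound into an $L^2$ bound on $D^2V$ and $D\psi$.

The stochastic HJB equation goes back to Peng [21], who solved it for uncontrolled diffusion coefficients and later listed the general case as open (see the account in [24]). Qiu obtained weak solutions for a special class [22] and developed a viscosity theory [23], which now gives uniqueness in the whole space for random controlled diffusions [24]. For reflected dynamics, Buckdahn, Li and Li [5] prove existence of viscosity solutions, and uniqueness in a one-dimensional linear setting. These viscosity theories do not assert that $D^2V$ and $D\psi$ exist. Strong solutions of the linear Dirichlet problem are due to Du and Tang [8], and the Schauder theory of Li, Tang and Ye [14] covers control-independent diffusions. We know of no earlier strong solvability theorem for (1.3) with controlled diffusion. Even the interior regularity appears to be new for Lipschitz data.

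Several ideas come from deterministic equations. The $W^{2,\varepsilon}$ estimate is due to Lin [16], and its use together with frozen equations to Caffarelli [6]. Our proof of the stochastic version adapts Mooney's induction [20]; see Sen [25] for a global proof in the deterministic parabolic case. The use of concave envelopes follows Alvarez, Lasry and Lions [1]. Uniqueness under a one-sided Hessian bound goes back to Lions [17], and our argument for it is in the spirit of Bony's maximum principle [4]. Approximation of the randomness by finitely many values of $W$ is used as in [23].

Section 2 states the main result. Section 3 proves the measure estimates, and Section 4 the a priori estimates. Section 5 completes the proof. The appendices contain the estimates for reflected SDEs and a lemma on zero sets.

## 2. Preliminaries and Main Result

### 2.1. Notations and definition of solutions

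The symbol $D$ denotes differentiation in $x$, and $\|\cdot\|$ the norm of $L^2(\mathcal O)$. We write $\mathcal L^2(0,T;E)$ for the square-integrable $\mathscr P$-measurable $E$-valued processes. Subsets of $\Omega\times[0,T]\times\mathbb R^d$ are measured with $\mathbb P\otimes dt\otimes dx$, and their measure is denoted by $|\cdot|$. Constants $C,c>0$ depend only on $d,m,T,\mathcal O,\gamma,\kappa$ and the constant $K$ below, unless a subscript says otherwise.

The positive part of a symmetric matrix $A$ is $A^+$. For continuous $\phi$, the inequality $D^2\phi\le M$ means that $\phi-\frac M2|x|^2$ is concave. A *paraboloid of opening $\lambda$ and vertex $y$* is a function $\mathrm{const}+\frac\lambda2|x-y|^2$. A control is *simple* if it takes finitely many values and is constant on the intervals of a deterministic partition.

Fix finitely many smooth charts with range $B_2$, such that the preimages of $B_{1/2}$ cover $\bar{\mathcal O}$. Interior charts lie in $\mathcal O$. Boundary charts, built from the flow of $\gamma$, send $\mathcal O$ to $\{x_d>0\}$ and $\gamma$ to $e_d$. In a chart, (1.2) and (1.3) keep their form, with bounded drift and Lipschitz nondegenerate diffusion. Functions on the upper half are extended evenly in $x_d$. We write the arguments for boundary charts; for interior charts one omits the reflection.

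By normalizing even cutoffs, we also fix smooth $\zeta_i\ge0$ supported in the preimages of $B_{1/2}$, with $\sum_i\zeta_i=1$ on $\bar{\mathcal O}$ and $\gamma\cdot D\zeta_i=0$ on $\partial\mathcal O$.

**Definition 2.1.** A pair $(u,\psi)$ is a *strong solution on $[0,T']$* if:

- $u$ is $\mathscr F$-adapted and continuous on $[0,T']\times\bar{\mathcal O}$, and is bounded and Lipschitz in $x$ with deterministic constants;
- $u\in\mathcal L^2(0,T';H^2(\mathcal O))$, $\psi\in\mathcal L^2(0,T';H^1(\mathcal O))$, and $\gamma\cdot Du=0$ in the sense of traces;
- $u_t=u_{T'}+\int_t^{T'}\mathbb H_s(u,\psi)\,ds-\int_t^{T'}\psi_s\,dW_s$ in $L^2(\mathcal O)$, for $t\le T'$.

### 2.2. Assumptions and main result

$(\mathcal A2)$ The functions $\beta,\sigma,\bar\sigma,f,G$ are bounded by $K$ and are $K$-Lipschitz in $x$.

The next condition is needed only for regularity at the terminal time.

$(\mathcal A3)$ Almost surely, $\|G\|_{W^{2,\infty}(\mathcal O)}\le K$ and $\gamma\cdot DG=0$ on $\partial\mathcal O$.

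**Theorem 2.1.** *Let $(\mathcal A0)$–$(\mathcal A2)$ hold.*

*(i) The value function has a continuous version, and there is $\psi$ such that $(V,\psi)$ is a strong solution on $[0,T']$ for every $T'<T$. For every $p\in[1,\infty)$,*
$$\mathbb E\int_0^T\!\!\int_{\mathcal O}\Big[(T-t)^2\big(|D^2V|^2+|\psi|^2+|D\psi|^2\big)+(T-t)^p\,|(D^2V)^+|^p\Big]dx\,dt\le C_p .$$
*Under $(\mathcal A3)$, the factors $T-t$ may be dropped and $T'=T$ is allowed.*

*(ii) Let $u$ be bounded and continuous on $[0,T]\times\bar{\mathcal O}$, with $u_T=G$. Suppose that, for every $T'<T$, the field $u$ is the first component of a strong solution on $[0,T']$ and $(D^2u)^+\in L^{2d}(\Omega\times[0,T']\times\mathcal O)$. Then $u=V$.*

*(iii) Under $(\mathcal A3)$, for every simple control $\theta$, every $t$ and almost every $x$,*
$$J_t(x;\theta)-V_t(x)=\mathbb E\Big[\int_t^T\big(H_s^{\theta_s}(V,\psi)-\mathbb H_s(V,\psi)\big)(X_s)\,ds\,\Big|\,\bar{\mathscr F}_t\Big].$$

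The domain need not be convex, and $\sigma$ need not vanish on the boundary. When $d=1$, the condition on $(D^2u)^+$ in (ii) is automatic. Unlike [2], we assume bounded data, and we do not construct an optimal feedback.

**Remark 2.1.** A boundary cost $\int g\,dL$ is covered whenever $g=-\gamma\cdot D\hat g$ for an Itô field $d\hat g=\hat q\,dt+\hat\psi\,dW$ with $(\hat g,\hat\psi,\hat q)$ bounded in $W^{3,\infty}\times W^{2,\infty}\times W^{1,\infty}$. By the Itô–Wentzell formula, $V-\hat g$ is then the value of (1.1) with running cost $H^\theta(\hat g,\hat\psi)+\hat q$ and terminal cost $G-\hat g_T$.

### 2.3. Cylindrical data

Given a partition $0=t_0<\dots<t_N=T$, put $\mathbf W_t=(W_{t\wedge t_1},\dots,W_{t\wedge t_N})$. A field is *cylindrical* if it is a bounded, uniformly continuous function of $(t,x,\mathbf W_t)$. On $(t_j,t_{j+1})$ we regard it as a function of $(t,x,w)$, where $w=W_t$, with parameters $W_{t_1},\dots,W_{t_j}$. Pointwise statements about such fields hold for every value of $\mathbf W$.

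The *data are cylindrical* if $G$ is cylindrical and, on $[t_j,t_{j+1})$, the other coefficients depend only on $(x,\theta)$ and these parameters, with bounded derivatives of all orders in $x$ and the parameters.

For $a=(\beta,\sigma,\bar\sigma)$, set
$$\mathcal L=\partial_t+\tfrac12\Delta_w,\qquad \mathcal L^a=\mathcal L+\tfrac12\operatorname{tr}[(\sigma\sigma'+\bar\sigma\bar\sigma')D^2]+\sum_{i,k}\sigma^{ik}D_i\partial_{w_k}+\beta\cdot D .$$
We write $\mathcal L^\theta$ when $a$ is given by the coefficients at $\theta$. For cylindrical data, (1.3) becomes on each interval the uniformly parabolic Bellman problem
$$\min_\theta(\mathcal L^\theta u+f)=0,\qquad \gamma\cdot Du=0\ \text{ on the boundary}.\tag{2.1}$$

We use the classical theory in the following form; see [11] for existence, and [15, Chapter XIV], [7], [3] for regularity. *Let $x$ range over $\mathcal O$, over $\mathbb R^d$, or over a half-space with $\gamma=e_d$, and let $w\in\mathbb R^m$. For bounded uniformly continuous terminal data, (2.1) has a unique bounded uniformly continuous solution. Its derivatives $\partial_tu$, $D_{(x,w)}u$ and $D^2_{(x,w)}u$ are bounded and Hölder continuous up to the lateral boundary, away from the terminal time.* The bounds in this statement never enter our constants.

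Solving backward over the intervals gives a cylindrical field $u$, and $(u,D_wu)$ solves (1.3). The usual verification argument shows that $u$ is the value function and satisfies the dynamic programming principle.

**Lemma 2.2.** *Let $(\mathcal A0)$–$(\mathcal A2)$ hold.*

*(a) The costs are bounded by $C$ and are $C$-Lipschitz in $x$, and $\mathbb E[\sup_{t\le s\le t+h}|X_s-x|^2\,|\,\bar{\mathscr F}_t]\le Ch$. The cost of any control is an $L^1$ limit of costs of simple controls.*

*(b) Suppose that two sets of data differ by at most $\epsilon_s$ on $\bar{\mathcal O}\times\Theta$ at time $s$, and their terminal costs by at most $\epsilon_G$. Then their costs differ by at most $C\,\mathbb E[\epsilon_G^2+\int_t^T\epsilon_s^2ds\,|\,\mathscr F_t]^{1/2}$.*

*(c) The data are limits, in the sense that $\mathbb E[\epsilon_G^2+\int_0^T\epsilon_s^2ds]\to0$, of cylindrical data satisfying the same assumptions, including $(\mathcal A3)$ when it holds. The states converge in $L^2$, and the values $u^n$ converge in $L^2(\Omega;C([0,T]\times\bar{\mathcal O}))$ to a version of $V$. For every control and every adapted initial point, $V_s(X_s)+\int_t^sf\,dr$ is a submartingale.*

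The proof is in Appendix A.

## 3. Measure estimates for general nonlinear BSPDEs

Let $\mathbb A$ be the set of triples $a=(\beta,\sigma,\bar\sigma)$ with norms at most $K_1$ and $\bar\sigma\bar\sigma'\ge\kappa_1I$. The constants are chosen so that $\mathbb A$ contains the values of our coefficients in the original coordinates and in every chart.

Let $g\ge0$ be bounded, and continuous between partition times. We write $v\in\mathcal S(g)$ if $v$ is cylindrical and, between partition times,

- $v$ is locally Lipschitz in $t$ and locally semiconvex in $w$, locally uniformly in the other variables;
- $\sup_{a\in\mathbb A}\mathcal L^av\ge-g$ in the viscosity sense.

The first requirement is only qualitative. The rescaling $(t,x,w)\mapsto(r^2t,rx,rw)$, $r\le1$, preserves the class and multiplies $g$ by $r^2$. In this section, time intervals are shifted to start at $0$, and the initial value of $\mathbf W$ is fixed but arbitrary. No constant depends on the partition.

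### 3.1. Sliding paraboloids

**Lemma 3.1.** *Let $v\in\mathcal S(g)$ on $[0,\tau]\times\mathbb R^d$, with $0\le v\le N$. For $\lambda>0$ set*
$$Y^\lambda_t(y)=\max_x\Big\{v_t(x)-\frac\lambda2|x-y|^2\Big\},\qquad \Phi=\frac{Y^\lambda}\lambda+\frac{|y|^2}2 .$$
*At almost every $(t,y,w)$, the maximizer is $x(y)=D_y\Phi$, the least eigenvalue $\ell$ of $D_y^2\Phi$ is positive, and*
$$\mathcal LY^\lambda\ge\frac{c\lambda}\ell-C(\lambda+\sqrt{\lambda N})-g(x(y)).\tag{3.1}$$
*For almost every $y$, this also holds in the sense of distributions in $(t,w)$. Moreover, for Borel $\chi\ge0$,*
$$\int\chi(x(y))\,\ell(y)^d\,dy\le\int\chi(x)\,dx.\tag{3.2}$$

*Proof.* The function $\Phi$ is convex in $y$, locally semiconvex in $(y,w)$ and locally Lipschitz in $t$. By the parabolic Aleksandrov theorem [13, Appendix 2], it has a second-order parabolic expansion almost everywhere. Fix such a point, put $x=x(y)$, and let $e$ be a unit eigenvector for $\ell$. For all increments,
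$$v(t+\delta t,x+\delta x,w+\delta w)\le Y^\lambda(t+\delta t,y+\delta y,w+\delta w)+\tfrac\lambda2|x+\delta x-y-\delta y|^2,$$
with equality when they vanish.

Choose $\delta y=s\xi e$, where $\xi=e\cdot(\delta x-D^2_{yw}\Phi\,\delta w)$, $s>0$ and $s\ell\le1$. The second-order part of the right side is
$$\tfrac12D_w^2Y^\lambda\,\delta w\cdot\delta w+\tfrac\lambda2|\delta x|^2-\lambda\big(s-\tfrac12s^2\ell\big)\xi^2 .$$
Its gradient in $x$ is $\lambda(x-y)$, and $|x-y|\le\sqrt{2N/\lambda}$. For every $a\in\mathbb A$, the second-order part of $\mathcal L^a$ applied to $\xi^2$ is at least $|\bar\sigma'e|^2\ge\kappa_1$. The subsolution inequality therefore gives
$$-g(x)\le\mathcal LY^\lambda+C(\lambda+\sqrt{\lambda N})-\tfrac12\kappa_1\lambda s .$$
Thus $\ell>0$, and $s=1/\ell$ gives (3.1).

The singular part of $\Delta_wY^\lambda$ is nonnegative, which gives the distributional statement. Finally, (3.2) is the area formula for the monotone map $D_y\Phi$, which is injective where $\ell>0$. ∎

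**Corollary 3.2.** *Let $v$ be as in Lemma 3.1.*

*(a) If $g=0$, then $\sup v_0\le\sup v_\tau$.*

*(b) If $v_\tau=0$, $A\subset\mathbb R^d$ is a bounded Borel set, and $A'$ is its closed $\sqrt{2N/\lambda}$-neighborhood, then*
$$\int_Av_0\,dy\le\int_AY_0^\lambda\,dy\le C(\lambda+\sqrt{\lambda N})\,\tau|A|+C\lambda^{-d}\,\mathbb E\int_0^\tau\!\!\int_{A'}g^{d+1}\,dx\,dt .$$

*(c) If $g=0$ and $\tau=N=1$, then for $\lambda\le1$,*
$$v_0(x_0)\le C\sqrt\lambda+C\lambda^{-d}\,\big|\{v>0\}\cap\{|x-x_0|\le3/\sqrt\lambda\}\big| .$$

*Proof.* For (a), integrate (3.1) along $W$ and let $\lambda\to0$. For (b), use also (3.2) and the inequality $g-c\lambda/\ell\le C\lambda^{-d}g^{d+1}\ell^d$. For (c), apply (b) to $(1-t)v\in\mathcal S(v)$ with $A=B_1(x_0)$. On this ball, $Y_0^\lambda\ge v_0(x_0)-\lambda/2$. ∎

### 3.2. The stochastic $W^{2,\varepsilon}$ estimate

**Theorem 3.3.** *There is $\varepsilon>0$ with the following property. Let $v\in\mathcal S(1)$ on $[0,1]\times B_2$, with $|v|\le1$, and let $\lambda\ge1$. Outside a subset of $\Omega\times[0,1]\times B_1$ of measure at most $C\lambda^{-\varepsilon}$, some paraboloid of opening $\lambda$ lies above $v_t$ on $B_2$ and touches it at $x$.*

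*Proof.* Replace $v$ by $(v-|x|^2+2)^+$, extended by zero. Then $v\in\mathcal S(C)$ on $\mathbb R^d$, $0\le v\le3$, and $v=0$ outside $B_{\sqrt3}$. It suffices to treat this function, since the change costs only $2$ in the opening at points of $B_1$. Let $\lambda\ge4$.

**Step 1.** For each $y$, introduce the Snell envelope
$$S^\lambda_t(y)=\operatorname*{ess\,sup}_{t\le\tau\le1}\ \mathbb E\big[Y^\lambda_\tau(y)-\lambda(\tau-t)\,\big|\,\mathscr F_t\big],$$
where $\tau$ ranges over $\mathscr F$-stopping times. It is cylindrical, and $S^\lambda+\frac\lambda2|y|^2$ is convex in $y$. It satisfies $\mathcal LS^\lambda\le\lambda$, with equality on $\{S^\lambda>Y^\lambda\}$. A test function touching $S^\lambda$ from above at a point of $\{S^\lambda=Y^\lambda\}$ also touches $Y^\lambda$. Hence (3.1) gives $\mathcal LS^\lambda\ge-C\lambda$.

Set
$$P^\lambda(x)=\min_y\big\{S^\lambda(y)+\tfrac\lambda2|x-y|^2\big\}\ge v(x),\qquad N_\lambda=\{P^\lambda>v\}.$$
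Outside $N_\lambda$, the function $v$ is touched from above by a paraboloid of opening $\lambda$. Also $S^\lambda=0$ outside $B_3$, so $N_\lambda$ lies over $B_3$.

The function $S^\lambda(y)+\frac\lambda2|x-y|^2-\lambda|x-z|^2$ is convex in $y$ and strictly concave in $x$. Exchanging the minimum and the maximum gives
$$R(z):=\max_x\{P^\lambda(x)-\lambda|x-z|^2\}=\min_y\{S^\lambda(y)+\lambda|y-z|^2\}.$$
The first formula gives $R\ge Y^{2\lambda}$, and the second shows that $R_t-\lambda t$ is a supermartingale. Thus $R\ge S^{2\lambda}$. Since $D^2P^\lambda\le\lambda$, it follows that
$$P^{2\lambda}(x)\le\min_z\{R(z)+\lambda|x-z|^2\}=P^\lambda(x).$$
Hence $N_{2\lambda}\subset N_\lambda$. Define
$$\mathcal D=\{R>Y^{2\lambda}\},\qquad\mathcal C=\{S^{2\lambda}=Y^{2\lambda}\}.$$
Then $\mathcal C^c\subset\mathcal D$, and $\mathcal D$ lies over $B_3$.

**Step 2.** We claim that $|N_\lambda|\le2^d|\mathcal D|$. The map sending $z$ to the maximizer in the definition of $R(z)$ is onto and $2$-Lipschitz, because $\lambda|x|^2-P^\lambda$ is $\lambda$-strongly convex. If this unique maximizer belongs to $N_\lambda$, then $v-\lambda|\cdot-z|^2<R(z)$ everywhere, so $z\in\mathcal D$. This proves the claim.

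**Step 3.** We claim that $|\mathcal D|\le C|\mathcal C\cap\mathcal D|+C/\lambda$. The function $n=R-S^{2\lambda}\ge0$ satisfies $\mathcal Ln\le C\lambda$ everywhere and $\mathcal Ln\le-\lambda$ on $\mathcal C^c$. It vanishes on $\mathcal C\setminus\mathcal D$. Lemma B.1, applied for each $z$ and each value of the parameters, gives
$$\mathcal Ln\le-\lambda\mathbf 1_{\mathcal C^c}+C\lambda\mathbf 1_{\mathcal C\cap\mathcal D}.$$
Integrate along $W$ and over $z\in B_3$. Since $0\le n\le3$, we get $\lambda|\mathcal C^c|\le C+C\lambda|\mathcal C\cap\mathcal D|$, and the claim follows.

**Step 4.** We claim that $|\mathcal C\cap\mathcal D|\le C|N_\lambda\setminus N_{2\lambda}|$. At almost every point of $\mathcal C$, the expansion of $Y^{2\lambda}$ is a subjet of $S^{2\lambda}$, so $\mathcal LY^{2\lambda}\le2\lambda$. By (3.1) with opening $2\lambda$, we have $\ell\ge c$ there.

Take such a point $z\in\mathcal C\cap\mathcal D$, and let $x=x(z)$. Then $P^{2\lambda}(x)\le S^{2\lambda}(z)+\lambda|x-z|^2=v(x)$, so $x\notin N_{2\lambda}$.

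Suppose that $x\notin N_\lambda$. Then a paraboloid $\pi\ge P^\lambda$ of opening $\lambda$ touches $v$ at $x$. So does $\pi+\frac\lambda2|\cdot-x|^2$, which has opening $2\lambda$. Its vertex must be $z$, since otherwise $\Phi$ would be affine on a segment starting at $z$, contrary to $\ell>0$. Therefore $P^\lambda\le Y^{2\lambda}(z)+\lambda|\cdot-z|^2$, which contradicts $z\in\mathcal D$. Thus $x\in N_\lambda\setminus N_{2\lambda}$, and (3.2) proves the claim.

The three claims give $|N_{2\lambda}|\le(1-c)|N_\lambda|+C/\lambda$. Iteration from $\lambda=4$ finishes the proof. ∎

## 4. The a priori estimates

Throughout this section the data are cylindrical and satisfy $(\mathcal A0)$–$(\mathcal A3)$. We write $u$ for the solution of (2.1), and $\psi=D_wu$.

### 4.1. Equations with frozen coefficients

A *frozen solution* is a solution $h$ of (2.1) with $\beta=f=0$ and with cylindrical coefficients that are independent of $x$ and take values in $\mathbb A$. It is posed either in $\mathbb R^d$, or in the half-space and then extended evenly.

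The even extension is $C^2$ in $(x,w)$, because $D_dh$ and its tangential derivatives vanish on the boundary. In the lower half-space it solves the equation with reflected coefficients. Hence the difference of two frozen solutions with the same coefficients belongs to $\mathcal S(0)$ on $\mathbb R^d$.

For $M>0$, let $\Gamma_M\phi$ be the least majorant of $\phi$ with $D^2\Gamma_M\phi\le M$. Explicitly,
$$\Gamma_M\phi(x)=\max\Big\{\sum_{i=0}^d\lambda_i\big[\phi(x+\xi_i)-\tfrac M2|\xi_i|^2\big]:\ \lambda_i\ge0,\ \sum\lambda_i=1,\ \sum\lambda_i\xi_i=0\Big\}.$$

**Lemma 4.1.** *Let $h$ be a frozen solution on $[0,\tau]$ with $\Gamma_Mh_\tau-h_\tau\le E$. Then $D^2h_0\le M+C_0E/\tau$, where $C_0$ does not depend on $M$, $E$ or $\tau$.*

*Proof.* **Step 1.** We show that $\Gamma_Mh-h\in\mathcal S(0)$. The qualitative requirement follows from the explicit formula. Fix a point with $x_d\ge0$. Put $\chi=h-\frac M2|x|^2$, and let $\hat\chi$ be its concave envelope in $x$, so that $\Gamma_Mh-h=\hat\chi-\chi$.

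Write $\hat\chi(x)=\sum\lambda_i\chi(x_i)$ with $\sum\lambda_ix_i=x$, and reflect all the $x_i$ into the upper half-space. Their barycenter becomes $x+se_d$, with $s\ge0$. Being even and concave, $\hat\chi$ is nonincreasing in $|x_d|$. For small $\xi$, and all $(t,w)$, we therefore have
$$(\hat\chi-\chi)(x+\xi)\ge\sum\lambda_i\chi(x_i+\xi)-\chi(x+\xi),$$
with equality at the chosen point.

Up to an affine function of $\xi$, the right side is $\sum\lambda_ih(x_i+\xi)-h(x+\xi)$. If $\theta$ is optimal for $h$ at $x$, then $\mathcal L^\theta$ of this function is nonnegative. This proves the claim. By Corollary 3.2(a), the lemma holds when $E=0$.

**Step 2.** We find a universal $N$ such that
$$\Gamma_{M+NE/\tau}h_0-h_0\le E/4.\tag{4.1}$$
By scaling, let $\tau=E=1$. Let $k$ be the frozen solution with terminal value $\Gamma_Mh_1$. Then $D^2k\le M$ and $0\le k-h\le1$.

Apply Theorem 3.3 to $h-k$. Outside a set of measure $CN^{-\varepsilon}$ over each unit ball, $h-k$ is touched from above by a paraboloid of opening $N$. For large $N$ the paraboloid lies above $h-k$ on all of $\mathbb R^d$: its slope at the touching point is at most $2\sqrt N$, and $|h-k|\le1$. At these points $\Gamma_{M+N}h=h$.

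Since $0\le\Gamma_{M+N}h-h\le k-h\le1$, Step 1 and Corollary 3.2(c) give
$$\Gamma_{M+N}h_0-h_0\le C\sqrt\lambda+C_\lambda N^{-\varepsilon}.$$
Choosing first $\lambda$ and then $N$ proves (4.1).

**Step 3.** Apply (4.1) successively on $[2^{-i-1}\tau,2^{-i}\tau]$, for $i\ge0$. The defect at time $2^{-i}\tau$ is at most $4^{-i}E$, and the total increase of $M$ is at most $4NE/\tau$. Let $i\to\infty$. ∎

### 4.2. Almost semiconcavity

**Proposition 4.2.** *For $\eta,r\in(0,1)$ and $t\in[0,T]$, there is a cylindrical function $U_t$ on $\mathbb R^d$ such that*
$$|U_t|\le C,\qquad D^2U_t\le C_\eta r^{-\eta},\qquad |U_t-u_t|\le C_\eta r^{2-\eta}\ \text{ on }\bar{\mathcal O}.$$

*Proof.* Work in a chart. Let $u^*$ be the even extension of $u$, multiplied by an even cutoff equal to $1$ on $B_1$, and put $C_1=1+\sup|u|$. Fix $\alpha\in(0,1)$, and let $r_k=\alpha^k$ and $R_k=\frac12+2^{-k-1}$. We construct by induction, for every $t$, even cylindrical functions $U^k_t$ such that
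$$|U^k_t|\le C_1,\qquad D^2U_t^k\le M_k,\qquad|U_t^k-u_t^*|\le M_kr_k^2\ \text{ on }B_{R_k}.\tag{4.2}$$
Start with $U^0=0$ and $M_0=C_1$.

Assume (4.2), and write $r=r_k$ and $s=(t+r^2)\wedge T$. If $s<T$, let $\phi$ be the pointwise median of $U_s^k-M_kr^2$, $u_s^*$ and $U_s^k+M_kr^2$. If $s=T$, let $\phi=u_T^*$, which satisfies $D^2\phi\le C$ by $(\mathcal A3)$. In both cases $|\phi|\le C_1$, and $\phi=u_s^*$ on $B_{R_k}$.

For $x_0\in\bar B_1^+$, let $h^{x_0}$ be the frozen solution on $[t,s]$ with terminal value $\phi$ and with the diffusion coefficients frozen at $x_0$. When $s<T$ we have $\Gamma_{M_k}\phi-\phi\le2M_kr^2$. In both cases, Lemma 4.1 gives
$$D^2h_t^{x_0}\le(1+2C_0)M_k+C .$$

Start the true and frozen reflected processes at $x\in B^+_{R_{k+1}}$, with the same control. The probability that either leaves $B_{R_k}$ before time $s$ is at most $C4^kr^2$. The Skorokhod map of the half-space is Lipschitz, so their mean distance up to that exit is at most $Cr(r+|x-x_0|)$. Dynamic programming and the Lipschitz bound for $u$ yield
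$$|u_t(x)-h_t^{x_0}(x)|\le Cr|x-x_0|+C4^kr^2\le|x-x_0|^2+C4^kr^2.\tag{4.3}$$

Let $\tilde x_0$ be the mirror image of $x_0$, and define
$$U_t^{k+1}(x)=C_1\wedge\inf_{x_0\in\bar B_1^+}\Big\{h_t^{x_0}(x)+|x-x_0|^2\wedge|x-\tilde x_0|^2\Big\}.$$
Infima preserve upper bounds on the Hessian. By (4.3), $|U_t^{k+1}-u_t^*|\le C4^kr^2$ on $B_{R_{k+1}}$. Thus (4.2) holds at level $k+1$, with
$$M_{k+1}=(1+2C_0)M_k+C\alpha^{-2}4^k .$$
It follows that $M_k\le C_\alpha(5+2C_0)^k$. Since $C_0$ does not depend on $\alpha$, we may choose $\alpha^{-\eta}=5+2C_0$, and then $M_k\le C_\eta r_k^{-\eta}$.

A bounded function with $D^2U\le M$ satisfies $|DU|\le C\sqrt M$. We can therefore return to the original coordinates and glue the functions with the $\zeta_i$, losing only a constant factor. ∎

### 4.3. The positive part of the Hessian

**Proposition 4.3.** *For every $p<\infty$, we have $\mathbb E\int_0^T\!\int_{\mathcal O}|(D^2u)^+|^p\,dx\,dt\le C_p$.*

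*Proof.* Fix $\eta\le1/24$, and let $\delta$ be small, depending on $\eta$. Put $\rho=\delta^{1/4}$ and $\mathcal O_\rho=\{x\in\mathcal O:\operatorname{dist}(x,\partial\mathcal O)\ge\rho\}$.

**Step 1.** Mollify $\beta,\sigma,\bar\sigma,f$ in $x$ at scale $\delta$. The new data satisfy the same assumptions and have second derivatives bounded by $C/\delta$. Their solution $\bar u$ satisfies $|u-\bar u|\le C\delta$, by Lemma 2.2(b).

For $s_j=j\delta^2\le T$, apply Proposition 4.2 to $\bar u_{s_j}$ with $r=\delta^3$. This gives $U^j$ with
$$D^2U^j\le M:=C_\eta\delta^{-3\eta}\le\delta^{-1/4},\qquad|U^j-\bar u_{s_j}|\le\delta^4\ \text{ on }\bar{\mathcal O}.$$
Let $k^j$ solve the Bellman equation with the mollified coefficients in the whole space, on $[(s_j-3\delta^2)^+,s_j]$, with terminal value $U^j$. Starting in $\mathcal O_{\rho/2}$, the probability of reaching $\partial\mathcal O$ within time $3\delta^2$ is smaller than any power of $\delta$. Hence
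$$|k^j-\bar u|\le C\delta^4\quad\text{on }\mathcal O_{\rho/2}.\tag{4.4}$$

Let $X^\pm$ and $X^0$ be the unreflected states started at $x\pm\xi$ and $x$, with the same control. Over a time $3\delta^2$, the standard moment estimates give
$$\mathbb E|X^+-X^-|^4+\mathbb E|X^++X^--2X^0|^2\le C|\xi|^4,$$
because the factor $\delta^{-2}$ from the second derivatives is offset by the length of the interval. Since $|DU^j|\le C\sqrt M$, we obtain $D^2k^j\le CM$ and $|Dk^j|\le C\sqrt M$.

**Step 2.** For $t\le T-3\delta^2$ and $x\in\mathcal O_\rho$, set
$$k_t(x)=\min_{j,\,x'}\Big\{k^j_t(x')+\frac{|x-x'|^2}{2\delta}+p_j(t)\Big\},\qquad p_j(t)=\delta^3\Big(\frac{s_j-t}{\delta^2}-2\Big)^2,$$
where $j$ ranges over the indices with $\delta^2\le s_j-t\le3\delta^2$.

Minimizers satisfy $|x-x'|\le C\delta\sqrt M$. Some index has $p_j\le\delta^3/4$, so by (4.4) only indices with $p_j\le\delta^3/2$ can be active. In particular, $k$ is continuous in time. Writing $x'=x+z$ shows that $D^2k\le CM$. Moreover $|u-k|\le C\delta M$.

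We claim that $u-k\in\mathcal S(C\delta M)$. It is locally a maximum of functions with uniformly bounded second derivatives in $w$ and first derivatives in $t$, which gives the qualitative requirement. Suppose that $\varphi$ touches it from above, and let $(j,x')$ be a minimizer at the touching point. Then
$$u(t,x,w)-k^j(t,x',w)-\frac{|x-x'|^2}{2\delta}-p_j(t)-\varphi(t,x,w)$$
has a local maximum in $(t,x,x',w)$.

Choose $\theta$ optimal for $k^j$ at $x'$. Apply the generator of the pair of diffusions driven by the same $(W,B)$, with the original coefficients at $x$ and the mollified ones at $x'$. The result is nonpositive at the maximum. The coefficients differ by at most $C(|x-x'|+\delta)$, and $|p_j'|\le2\delta$. Therefore
$$\mathcal L^\theta\varphi\ge-C(|x-x'|+\delta)-\frac C\delta(|x-x'|+\delta)^2-2\delta\ge-C\delta M,$$
as claimed.

**Step 3.** Cover $[0,T-3\delta^2]\times\mathcal O_{4\rho}$, with bounded overlap, by cylinders of radius $\rho$ and length $\rho^2$. On each of them, apply Theorem 3.3 to the rescaling of $(u-k)/(C\delta^{3/4})$. Opening $1$ in the original variables corresponds to $\lambda=c\delta^{-1/4}$. Thus $D^2u\le1+CM$ outside a fraction $C\delta^{\varepsilon/4}$ of each cylinder.

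The uncovered set has measure at most $C\rho$. With $\varepsilon_1=(\varepsilon\wedge1)/4$, we conclude that
$$\big|\{|(D^2u)^+|>C_\eta\delta^{-3\eta}\}\big|\le C\delta^{\varepsilon_1}$$
for all $\delta\le\delta_\eta$. The exponent $\varepsilon_1$ does not depend on $\eta$. Choosing $3\eta p<\varepsilon_1$ finishes the proof. ∎

### 4.4. The energy estimate

**Proposition 4.4.** *We have $\mathbb E\int_0^T(\|u\|_{H^2}^2+\|\psi\|_{H^1}^2)\,dt\le C$. If $\Theta$ is a single point and $G=0$, then also*
$$\sup_t\mathbb E\|u_t\|^2\le C\,\mathbb E\int_0^T\|f_t\|^2dt,\tag{4.5}$$
*where $C$ does not depend on the bounds for $f$.*

*Proof.* Put $Z=|D^2u|+|D\psi|$. Fix $\theta_0$ and write $\mathbb H=H^{\theta_0}-\mu$. Then $0\le\mu\le C(1+Z)$, and $\mu=0$ if $\Theta$ is a single point. Let $F=1+|(D^2u)^+|$ in the general case, and $F=|f|$ in the linear case.

In a chart, let $\zeta$ be a smooth cutoff equal to $1$ on $B_{1/2}$, and set $\mathcal E_i=\mathbb E\int\zeta^2|D_iu|^2$. Between partition times, Itô's formula for the square norm and the condition $D_du=0$ on the boundary give
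$$\mathcal E_i'=\mathbb E\int\big[\zeta^2|D_i\psi|^2+2D_i(\zeta^2D_iu)\,\mathbb H\big].$$
The nonlinear term is controlled by the one-sided bound $-\mu D_{ii}u\ge-\mu(D_{ii}u)^+$.

For Lipschitz compactly supported $b$ and $p\in H^1$, we have
$$\int b\,(D_{ii}u\,D_kp-D_{ik}u\,D_ip)=\int D_iu\,(D_kb\,D_ip-D_ib\,D_kp),\tag{4.6}$$
provided that $i=d$, or that $i,k<d$. In these cases no boundary term arises. We use (4.6) with $p=D_lu$ and with the components of $\psi$.

For $i=d$, the principal terms become
$$\zeta^2\big(|\bar\sigma'DD_du|^2+|\sigma'DD_du+D_d\psi|^2\big)\ge c\,\zeta^2Z_d^2,\qquad Z_d=|DD_du|+|D_d\psi| .$$
For $i<d$, apply (4.6) only to the terms of $H^{\theta_0}$ with tangential indices. The other principal terms of $H^{\theta_0}$ are bounded by $CZ_d$. With $D'$ the tangential gradient, the principal terms are then at least
$$\zeta^2\big(c|D'D_iu|^2+c|D_i\psi|^2-CZ_d^2\big).$$
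In both cases, all the remaining terms are bounded below by $-\epsilon Z^2-C_\epsilon(|Du|^2+F^2)$, for any $\epsilon>0$.

Let $\mathcal E$ be the sum of $\mathbb E\|u\|^2$ and, over all charts, of $A\mathcal E_d+\sum_{i<d}\mathcal E_i$. Use also $\frac d{dt}\mathbb E\|u\|^2=\mathbb E[\|\psi\|^2-2\langle u,\mathbb H\rangle]$. Taking $A$ large and then $\epsilon$ small gives
$$\mathcal E'\ge c\,\mathbb E(\|Z\|^2+\|\psi\|^2)-C\mathcal E-C\,\mathbb E\|F\|^2.\tag{4.7}$$

The function $\mathcal E$ is continuous at partition times. Indeed, Proposition 4.2 gives $u(x+\xi)+u(x-\xi)-2u(x)\le C|\xi|^{3/2}$ in the interior. Summing over dyadic scales yields
$$u(x+\xi)\le u(x)+Du(x)\cdot\xi+C|\xi|^{3/2}$$
at points of differentiability. Uniform convergence of $u_t$ therefore implies bounded, almost everywhere convergence of $Du_t$.

Both assertions now follow from (4.7), Gronwall's inequality and Proposition 4.3. ∎

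## 5. Proof of Theorem 2.1

We first prepare two lemmas for general data satisfying $(\mathcal A0)$–$(\mathcal A2)$.

Define $\mathcal M_\epsilon v$ by mollifying the even extension of $v$ in each chart with a radial kernel, and gluing the results with the $\zeta_i$. Then $\mathcal M_\epsilon v$ is smooth and $\gamma\cdot D\mathcal M_\epsilon v=0$ on $\partial\mathcal O$. The operators $\mathcal M_\epsilon$ converge strongly to the identity on $L^2$, on $H^1$, and on the $H^2$ functions satisfying the boundary condition. For such functions,
$$\|(D^2\mathcal M_\epsilon v)^+\|_{L^p}\le C\big(\|(D^2v)^+\|_{L^p}+\|v\|_{W^{1,\infty}}\big).\tag{5.1}$$
On Lipschitz functions the convergence is uniform.

**Lemma 5.1.** *Let $(u,\psi)$ have the first two properties in Definition 2.1 on $[0,T]$. Suppose that $u_T=G$ and $-du=q\,dt-\psi\,dW$, with $q\in\mathcal L^2(0,T;L^2)$. Then, for every simple control, every $t$ and almost every $x$,*
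$$J_t(x;\theta)-u_t(x)=\mathbb E\Big[\int_t^T\big(H_s^{\theta_s}(u,\psi)-q_s\big)(X_s)\,ds\,\Big|\,\bar{\mathscr F}_t\Big].$$

*Proof.* We first show that, for $\mathscr P\otimes\mathcal B$-measurable $g\ge0$,
$$\int_{\mathcal O}\mathbb E\int_t^Tg_s(X^{t,x}_s)\,ds\,dx\le C_\theta\|g\|_{\mathcal L^2(0,T;L^2)}.\tag{5.2}$$
If $\theta$ is deterministic, and the coefficients and the running cost $g$ are cylindrical data, this is (4.5). Lemma 2.2(c) removes the restriction on the coefficients, and density removes the restriction on $g$.

A simple control has finitely many possible trajectories. On the event that it follows a given one, $X$ coincides with the state for that deterministic control. Summing over the trajectories gives (5.2).

Now apply the Itô–Wentzell formula to $\mathcal M_\epsilon u$ along $X$. The term in $dL$ vanishes, and (5.2) allows us to let $\epsilon\to0$ in $L^1(\Omega\times\mathcal O)$. ∎

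The next estimate is of Krylov's type [12], with a random integrand.

**Lemma 5.2.** *Let $X^x$ start from $x$ at time $t$, with a control that depends on $x$ through a finite Borel partition of $\mathcal O$. If $0\le g\le1$ is $\mathscr P\otimes\mathcal B$-measurable, $h\le1$ and $\lambda>0$, then*
$$\int_{\mathcal O}\mathbb E\int_t^{t+h}g_s(X_s^x)\,ds\,dx\le Ch(\lambda+\sqrt h)+C\lambda^{-d}\,\mathbb E\int_t^{t+h}\!\!\int_{\mathbb R^d}g^{d+1}\,dx\,ds .$$

*Proof.* By density, we may take $g$ to be a cylindrical running cost with compact support. Let $z$ solve $\sup_{a\in\mathbb A}\mathcal L^az+g=0$ in the whole space, with $z_{t+h}=0$. Then $0\le z\le h$ and $z\in\mathcal S(g)$.

By Itô's formula, the expected integral of $g$ before the first visit to $\partial\mathcal O$ is at most $\mathbb Ez_t(x)$. The probability of such a visit before time $t+h$, integrated over $x$, is at most $C\sqrt h$. Apply Corollary 3.2(b) to $z$, and use $\sqrt{\lambda h}\le\lambda+h$. ∎

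*Proof of Theorem 2.1.* In Steps 1 and 2 we assume $(\mathcal A3)$.

**Step 1: weak limits.** Take the approximations of Lemma 2.2(c). By Proposition 4.4, along a subsequence,
$$u^n\rightharpoonup V\ \text{in }\mathcal L^2(0,T;H^2),\qquad\psi^n\rightharpoonup\psi\ \text{in }\mathcal L^2(0,T;H^1),\qquad\mathbb H^n(u^n,\psi^n)\rightharpoonup q\ \text{in }\mathcal L^2(0,T;L^2).$$
Hence $-dV=q\,dt-\psi\,dW$ and $\gamma\cdot DV=0$. The estimates in (i), without the factors $T-t$, follow from Propositions 4.3 and 4.4 by convexity.

For each $\theta$, the inequality $\mathbb H^n\le H^{n,\theta}$ passes to the limit. Using a countable dense set of controls, we get
$$\mu:=\mathbb H(V,\psi)-q\ge0 .$$

**Step 2: identification of the drift.** Put $\bar\mu=\mu\wedge1$, and fix an interval $[t,t+h]$. Conditional costs are directed downward, so $\mathbb EV_t(x)=\inf_\theta\mathbb EJ_t(x;\theta)$. By Lemma 2.2(a), there are a finite partition of $\mathcal O$ and a simple control on each piece such that $\mathbb E[J_t(x;\theta)-V_t(x)]\le h^2$ for all $x$. Lemma 5.1 gives
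$$\int_{\mathcal O}\mathbb E\int_t^{t+h}\bar\mu_s(X_s^x)\,ds\,dx\le Ch^2 .$$

Let $g$ be a cylindrical running cost with values in $[0,1]$. Replacing $g_s(X_s^x)$ by $g_s(x)$ changes the corresponding integral by at most $C_gh^{3/2}$. Use $g\le\bar\mu+|g-\bar\mu|$, and apply Lemma 5.2 to $|g-\bar\mu|\mathbf 1_{\bar{\mathcal O}}$. Summing over consecutive intervals and letting $h\to0$, we obtain
$$\mathbb E\int_0^T\!\!\int_{\mathcal O}g\le C\lambda+C\lambda^{-d}\,\mathbb E\int_0^T\!\!\int_{\mathcal O}|g-\bar\mu|^{d+1}.$$
Let $g\to\bar\mu$ in $L^{d+1}$, and then $\lambda\to0$. This gives $\mu=0$, which proves (i) under $(\mathcal A3)$. Part (iii) is now Lemma 5.1.

**Step 3: Lipschitz terminal costs.** For any control, $N_s=V_s(X_s)+\int_t^sf\,dr$ is a submartingale. Hence
$$\mathbb E\Big[\int_t^T\big((T-s)f_s+V_s\big)(X_s)\,ds\,\Big|\,\bar{\mathscr F}_t\Big]-(T-t)V_t(x)=\int_t^T\mathbb E[N_s-N_t\,|\,\bar{\mathscr F}_t]\,ds$$
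lies between $0$ and $(T-t)(J_t(x;\theta)-V_t(x))$.

So $(T-t)V$ is the value function for the Lipschitz running cost $(T-t)f+V$ and terminal cost zero. Steps 1 and 2 apply to it. Dividing by $T-t$ proves (i) in general.

**Step 4: uniqueness.** First suppose that $(u,\psi)$ is a strong solution on all of $[0,T]$, with $(D^2u)^+\in L^{2d}$. Lemmas 5.1 and 2.2(a) give $u\le V$.

For the opposite inequality, put
$$\phi=\mathcal M_\epsilon u,\qquad q=\mathcal M_\epsilon\mathbb H(u,\psi),\qquad r=|\mathbb H(\phi,\mathcal M_\epsilon\psi)-q| .$$
Then $r\to0$ in $\mathcal L^2(0,T;L^2)$ as $\epsilon\to0$. Let $\varphi$ and $\Psi$ be the functions of Appendix A. Choose $A$ so large that
$$Q(x',y)=\tfrac12|x'-y|^2-A\varphi(x')$$
satisfies $\gamma\cdot D_{x'}Q<0$ for $x'\in\partial\mathcal O$ and $y\in\mathcal O$. For $\rho,\lambda\in(0,1)$, set
$$Y_s(y)=\max_{x,x'\in\bar{\mathcal O}}\Big\{V_s(x)-\phi_s(x')-\frac{\Psi(x,x')}\rho-\lambda Q(x',y)\Big\}.$$
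At a maximizer, $|x-x'|\le C\rho$. Also $x'\notin\partial\mathcal O$, since otherwise the derivative in $x'$ in the inward direction $\gamma$ would be positive.

Take a partition $(s_j)$ of $[t,T]$, and measurable maximizers $(x_j,x_j')$ at time $s_j$. On $[s_j,s_{j+1}]$, choose a predictable $\theta_s$ minimizing $H_s^\theta(\phi,\mathcal M_\epsilon\psi)(x_j')$. With this control, run (1.2) from both $x_j$ and $x_j'$.

Use the submartingale property for $V$, the Itô–Wentzell formula for $\phi$, and Itô's formula for $\Psi$ and $Q$. The reflection terms have the favorable sign, and the mean square distance between the two processes is at most $C\rho^2$. Summing over $j$ gives
$$\mathbb EY_t(y)\le\mathbb EY_T(y)+C(\rho+\lambda)+\sum_j\mathbb E\int_{s_j}^{s_{j+1}}r_s(x'_j(y))\,ds+o(1).\tag{5.3}$$
The last term comes from replacing the second process by $x_j'$ in $H^\theta-q$. For fixed $\epsilon$, this field has a square-integrable Lipschitz constant in $x$, so the error tends to zero with the mesh, uniformly in $y$.

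At time $s_j$, the function
$$\chi(x')=\max_x\{V(x)-\Psi(x,x')/\rho\}-\phi(x')+\lambda A\varphi(x')$$
is locally semiconvex, with $D^2\chi\ge-C(\rho^{-1}+|(D^2\phi)^+|)$. At $x'=x_j'(y)$ it is touched from above by a paraboloid of opening $\lambda$ and vertex $y$, so $y=x'-D\chi(x')/\lambda$. This map is locally Lipschitz on the contact set, and its Jacobian there is at most $C_{\rho,\lambda}(1+|(D^2\phi)^+|)^d$. The area formula gives
$$\int_{\mathcal O}r_s(x_j'(y))\,dy\le C_{\rho,\lambda}\,\|r_s\|\,\big\|1+|(D^2\phi_{s_j})^+|\big\|_{L^{2d}}^d .$$

Integrate (5.3) over $y$, and let the mesh tend to zero. The Riemann sums converge because $\phi$ is bounded and continuous with values in $C^2(\bar{\mathcal O})$. By (5.1), the contribution of $r$ is at most $C_{\rho,\lambda,u}\|r\|_{\mathcal L^2(0,T;L^2)}$, which vanishes as $\epsilon\to0$. Moreover,
$$Y_t(y)\ge V_t(y)-\phi_t(y)-C\lambda,\qquad Y_T\le\sup|G-\phi_T|+C(\rho+\lambda).$$
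Letting $\epsilon\to0$, and then $\rho,\lambda\to0$, we get $\mathbb E\int_{\mathcal O}(V_t-u_t)\le0$. Thus $u=V$.

Under the hypotheses of (ii), this argument shows that, for each $T'<T$, the field $u$ is the value function with horizon $T'$ and terminal cost $u_{T'}$. Comparing costs,
$$|u_t-V_t|\le\mathbb E\big[\sup|u_{T'}-G|\,\big|\,\mathscr F_t\big]+C\sqrt{T-T'} .$$
Let $T'\uparrow T$. ∎

## Appendix A. Estimates for reflected SDEs

Equation (1.2) has a unique solution for every control [18, 9]. We use the weight of Lions and Sznitman [18].

Choose a smooth $\varphi$ with $D\varphi=\nu$ on $\partial\mathcal O$. Choose also a smooth positive definite matrix field $A$ with $A\gamma=\nu$ on $\partial\mathcal O$; there one may take $A=\nu\nu'/(\gamma\cdot\nu)+I-\gamma\gamma'/|\gamma|^2$. Set
$$\Psi(x,x')=e^{-N(\varphi(x)+\varphi(x'))}\,(x-x')\cdot(A(x)+A(x'))(x-x').$$
This function is comparable to $|x-x'|^2$. For $x\in\partial\mathcal O$ and $x'\in\bar{\mathcal O}$, we have $\nu(x)\cdot(x-x')\le C|x-x'|^2$. Hence $\gamma(x)\cdot D_x\Psi\le0$ when $N$ is large, and the same holds in $x'$.

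*Proof of Lemma 2.2.* Let $X$ and $X'$ be two solutions whose coefficients, evaluated at a common point and at their respective controls, differ by at most $\epsilon_s$. By Itô's formula, $\Psi(X,X')$ has nonpositive reflection terms and drift at most $C(|X-X'|^2+\epsilon_s^2)$. Gronwall's inequality gives
$$\mathbb E[|X_s-X_s'|^2\,|\,\bar{\mathscr F}_t]\le C|X_t-X'_t|^2+C\,\mathbb E\Big[\int_t^s\epsilon_r^2\,dr\,\Big|\,\bar{\mathscr F}_t\Big].$$
This proves (b) and the Lipschitz bound. It also proves the approximation by simple controls, since these are dense for convergence in measure. The increment bound follows in a chart from the Lipschitz property of the Skorokhod map.

For (c), the coefficient values allowed by $(\mathcal A1)$ and $(\mathcal A2)$ form a convex set. It is preserved by mollification in $x$, and is separable in the norm of $C(\bar{\mathcal O}\times\Theta)$. The allowed terminal costs also form a separable convex set.

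Approximate the data by step processes taking finitely many values, with coefficient values smooth in $x$. Then approximate the indicator functions that select these values by smooth partitions of unity, depending on finitely many earlier values of $W$. This gives cylindrical data. The convergence of $u^n$ follows from (b) and Doob's inequality. The submartingale property holds for $u^n$ by Itô's formula, and passes to the limit. ∎

## Appendix B. A lemma on zero sets

**Lemma B.1.** *Let $n\ge0$ be bounded and continuous on $(a,b)\times\mathbb R^m$, with $\mathcal Ln\le C$ in the sense of distributions. Then $\mathcal Ln$ is a measure with nonpositive singular part, and the density of its absolutely continuous part vanishes almost everywhere on $\{n=0\}$.*

*Proof.* Only the last assertion needs proof. Let $(t_0,w_0)$ be a parabolic density point of $\{n=0\}$ at which the measure $\mathcal Ln$ has a Lebesgue value $\beta_0$. Almost every point of $\{n=0\}$ is of this kind. Put
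$$n_r(t,w)=r^{-2}n(t_0+r^2t,\,w_0+rw).$$
As $r\to0$, we have $n_r\to0$ locally in measure, and $\mathcal Ln_r\to\beta_0$ locally in total variation.

Since $n_r(0,0)=0$ and $\mathcal Ln_r\le C$, we have $\mathbb E\,n_r(t,W_t)\le Ct$. Thus $n_r$ is bounded in $L^1_{\mathrm{loc}}(\{t>0\})$. The measures $\mathcal Ln_r$ are locally bounded, so the local heat kernel representation makes $(n_r)$ precompact in this space. Its only possible limit is $0$. Hence $\mathcal Ln_r\to0$ in distributions on $\{t>0\}$, and $\beta_0=0$. ∎
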